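\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\X}{\mathbf X}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\anti}{\mathcal J}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
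\newtheorem{remark}[theorem]{Remark}

\title{On the pro-$p$ Iwahori cohomology of finite length
representations of ${\rm SL}_2(\mathbb Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G={\rm SL}_2(\mathbb Q_p)$ with $p\geq 5$, let $I$ be its pro-$p$ Iwahori
subgroup, and let $V$ be a smooth representation of $G$ of finite length over a
field of characteristic $p$. By a theorem of Ollivier and Schneider, $H^*(I,V)$
has finite dimension, and the eigenvalues on it of the central Hecke operator
$\zeta$ are governed, up to inversion, by those in degree zero.

We give a short proof of this theorem. Poincar\'e duality settles the case of
the nonsupersingular representations. A symmetry between two eigenvalues then
yields the supersingular case without any computation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p\geq 5$ be a prime, let $G={\rm SL}_2(\Qp)$, and let $I\subset G$ be the
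pro-$p$ Iwahori subgroup. Given any field $k$ of characteristic $p$, we write
$\Mod(G)$ for the category of smooth $k$-representations of $G$ and $\Mod^I(G)$
for the full subcategory of those $V$ which are generated by $V^I$. Put
$\X:=k[G/I]$. The Hecke algebra $H:=\End_G(\X)^{\rm op}$ acts from the left on
\[
  H^*(I,V)=\Ext^*_{\Mod(G)}(\X,V) \ .
\]
It has a distinguished central element $\zeta$ (see \S\ref{subsec:hecke}). For
$P\in k[X]$, an $H$-module is said to be $P(\zeta)$-torsion if each of its
elements is killed by some power of $P(\zeta)$. The $\zeta$-torsion modules are
the supersingular ones. Our purpose is to give a new proof of the main result
of \cite{OS3} (Thm.\ 8.11 there).

\begin{theorem*}(Theorem \ref{thm:main}).
Suppose that $V$ in $\Mod(G)$ has finite length.
\begin{itemize}
\item[i.] $H^*(I,V)$ has finite dimension over $k$.
\item[ii.] Let $0\neq Q\in k[X]$ and put $P(X):=Q(X)Q(\frac1X)X^{\deg(Q)}$. If
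$V$ belongs to $\Mod^I(G)$ and $Q(\zeta)V^I=0$, then $H^*(I,V)$ is
$P(\zeta)$-torsion.
\end{itemize}
\end{theorem*}

In \cite{OS3} this is deduced from the structure of $E^*:=H^*(I,\X)$ as an
$H$-bimodule, which is extracted from explicit formulas for the action of $H$
on $E^1$ and $E^2$. For finite $k$ another route is provided by \cite{Koz2},
where essentially all the modules $H^i(I,V)$ with $V$ absolutely irreducible
are computed, one family at a time. That article works with derived ordinary
parts and higher smooth duals. For supersingular $V$ it relies on the
classification and on the methods of \cite{Pas}. Both approaches give much
finer information than the theorem, and we do not recover it.

Assertion i.\ is a standard consequence of admissibility (\S\ref{subsec:coh}).
For ii.\ we may take $k$ algebraically closed, and the problem is to bound the
set $\sigma(V)$ of eigenvalues of $\zeta$ on $H^*(I,V)$. The proof rests on two
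observations.
\begin{itemize}
\item[--] For $\lambda\neq0$, the locally constant functions on
$\Qp^2\setminus\{0\}$ with $f(py)=\lambda f(y)$ have cohomology in degrees $0$
and $1$ only. In degree $0$ the element $\zeta$ acts by $\lambda$. By duality it
acts by $\lambda^{-1}$ in degree $1$. This takes care of the principal series,
and the same duality handles the trivial representation (\S\ref{sec:ps}).
\item[--] The representations $\X_\lambda:=\X/\X(\zeta-\lambda)$ satisfy, for
formal reasons,
\[
  \mu\in\sigma(\X_\lambda)\quad\Longleftrightarrow\quad
  \lambda\in\sigma(\X_\mu) \ .
\]
For $\mu\neq0$ the first observation gives $0\notin\sigma(\X_\mu)$. Therefore
$\sigma(\X_0)\subseteq\{0\}$, from which the supersingular case follows
(\S\ref{sec:main}).
\end{itemize}
No classification of representations is needed, and explicit formulas for Hecke
operators occur only in degree zero, in \eqref{f:tau}.

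We use no result of \cite{OS3}. Besides the basic structure of $H$, we quote
Lazard's theorems (Fact \ref{fact:lazard}) and the equivalence between
$\Mod^I(G)$ and the category of $H$-modules (Fact \ref{fact:equiv}). The latter
is a statement about $H^0$, and it is an input to \cite{OS3} as well.

Several ideas are borrowed. The descending induction in Lemma
\ref{lemma:descent} is the one which concludes the proof in \cite{OS3}.
Proposition \ref{prop:duality} is a variant of the duality for the trivial
representation and for parabolic inductions in \cite{Koz2}, and its proof is
modelled on \cite{OS2} \S7.2 (see also \cite{SS} \S2). The symmetry comes from
the anti-involution of $E^*$ found in \cite{OS2} \S6. We prove what we need of
each of them. The reduction of the supersingular case to the nonsupersingular
one by means of this symmetry is, as far as we know, new.

\section{Notations and preliminaries}

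We let $I\subset K:={\rm SL}_2(\Zp)$ be the group of matrices which are upper
triangular unipotent modulo $p$, and $N\subset G$ the group of upper triangular
unipotent matrices. We put
\[
  s_0:=\sm{0}{1}{-1}{0},\qquad s_1:=\sm{0}{-p^{-1}}{p}{0},\qquad
  \theta:=s_0s_1=\sm{p}{0}{0}{p^{-1}} \ ,
\]
and we write $\Omega\cong\mathbb F_p^\times$ for the group of diagonal matrices
of finite order in $G$. Since $I$ is pro-$p$, we have $V^I\neq0$ for every
$V\neq0$ in $\Mod(G)$.

\subsection{The Hecke algebra and the element $\zeta$}\label{subsec:hecke}

For the material of this paragraph see \cite{OS1} \S3.2. For $g\in G$ let
$\tau_g\in H$ be the endomorphism of $\X$ which sends the characteristic
function $\chara_I$ to $\chara_{IgI}$. It acts on $V^I=\Hom_G(\X,V)$ by
$\tau_gv=\sum_{h\in IgI/I}hv$. The algebra $H$ is generated by
$\tau_0:=\tau_{s_0}$, $\tau_1:=\tau_{s_1}$, and the group algebra
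$k[\Omega]=\bigoplus_{\omega\in\Omega}k\tau_\omega$. The idempotent
$e:=-\sum_{\omega\in\Omega}\tau_\omega$ is central, and
\begin{equation}\label{f:relations}
  \tau_i\tau_\omega=\tau_{\omega^{-1}}\tau_i \ ,\qquad (\tau_i+e)\tau_i=0 \ .
\end{equation}
For either ordering $\{i,j\}=\{0,1\}$ we have the same element
\begin{equation}\label{f:zeta}
  \zeta:=(\tau_j+e)(\tau_i+e)+\tau_i\tau_j
        =\tau_0\tau_1+\tau_1\tau_0+e(\tau_0+\tau_1+1) \ .
\end{equation}
It is central, $k[\zeta]$ is a polynomial ring, and $H$ is a free
$k[\zeta]$-module of finite rank (\cite{OS1} Cor.\ 3.4). The anti-involution
$\anti:\tau_g\mapsto\tau_{g^{-1}}$ of $H$ fixes $e$ and multiplies $\tau_0$ and
$\tau_1$ by the central element $\tau_{-1}$. Since $\tau_{-1}^2=1$ and
$\tau_{-1}e=e$, we have $\anti(\zeta)=\zeta$.

\subsection{The functor of $I$-invariants}

\begin{fact}\label{fact:equiv}
The functors $V\mapsto V^I$ and $M\mapsto\X\otimes_HM$ are quasi-inverse
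equivalences between $\Mod^I(G)$ and the category of left $H$-modules, and $\X$
is flat over $H$.
\end{fact}

This is \cite{OS1} Prop.\ 3.25 and its proof. It goes back to \cite{Koz1} and,
for ${\rm GL}_2(\Qp)$, to \cite{Oll}.

\begin{lemma}\phantomsection\label{lemma:length}
\begin{itemize}
\item[i.] If $V$ is irreducible, then it lies in $\Mod^I(G)$, and $V^I$ is a
simple $H$-module of finite dimension.
\item[ii.] If $V$ lies in $\Mod^I(G)$ and $\dim_kV^I<\infty$, then $V$ has
finite length, and the $I$-invariants of its irreducible constituents are the
simple constituents of $V^I$.
\end{itemize}
\end{lemma}
\begin{proof}
i. The nonzero space $V^I$ generates $V$. By Fact \ref{fact:equiv}, a proper
nonzero submodule of $V^I$ would give a proper nonzero subrepresentation. So
$V^I$ is simple. It is then finitely generated over $k[\zeta]$, and $\zeta$ is
zero or bijective on it. Hence it has no nonzero free direct summand over
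$k[\zeta]$, and its dimension is finite.

ii. If $M$ is simple, then a nonzero subrepresentation of $\X\otimes_HM$ meets
$(\X\otimes_HM)^I=M$ nontrivially and so contains it. Therefore the exact
functor $\X\otimes_H-$ carries composition series to composition series.
\end{proof}

\subsection{Cohomology}\label{subsec:coh}

As $p\geq5$, the group $G$ has no element of order $p$. Its open pro-$p$
subgroups are therefore torsion free, and the following holds (\cite{Laz}; see
\cite{Sch} Thm.\ 33.4 and \cite{Ser} I.4.5).

\begin{fact}\label{fact:lazard}
The completed group ring $k[[I]]$ is noetherian. Every open pro-$p$ subgroup
$U\subset G$ is a Poincar\'e group of dimension $3$. In particular:
$H^i(U,-)=0$ for $i>3$; the cup product pairs $H^i(U,k)$ and $H^{3-i}(U,k)$
perfectly into the line $H^3(U,k)$; and $\cores:H^3(U',k)\to H^3(U,k)$ is
bijective for every open subgroup $U'\subseteq U$.
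\end{fact}

\begin{lemma}\label{lemma:finite}
If $\dim_kV^I<\infty$, then $\dim_kH^*(I,V)<\infty$. This applies to every $V$
of finite length.
\end{lemma}
\begin{proof}
(Compare \cite{Em} Lemma 3.4.4.) By Nakayama's lemma the $k$-dual of $V$ is a
finitely generated $k[[I]]$-module, so it has a resolution by free modules of
finite rank. Dually, $V|_I$ has an injective resolution with terms
$C^\infty(I,k)^{n_i}$. This gives $\dim_kH^i(I,V)\leq n_i$, and $H^i(I,V)=0$
for $i>3$. The last assertion follows from Lemma \ref{lemma:length}.i and the
left exactness of $V\mapsto V^I$.
\end{proof}

Put $I_g:=I\cap gIg^{-1}$. The action of $\tau_g$ on $H^*(I,V)$ is the composite
\begin{equation}\label{f:hecke}
  H^*(I,V)\xrightarrow{\res}H^*(I_{g^{-1}},V)\xrightarrow{g_*}H^*(I_g,V)
  \xrightarrow{\cores}H^*(I,V) \ .
\end{equation}
Indeed, both are endomorphisms of the universal $\delta$-functor $H^*(I,-)$ on
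$\Mod(G)$, and they agree in degree zero.

\subsection{Left and right actions}

Besides its left $H$-action, the space $E^*=H^*(I,\X)$ carries the right action
induced by the one on $\X$. The two actions commute. The next lemma is the
small part of \cite{OS2} Prop.\ 6.1 which we need.

\begin{lemma}\label{lemma:swap}
There is a $k$-linear automorphism of $E^*$ which interchanges the left and the
right action of $\zeta$.
\end{lemma}
\begin{proof}
Let $G\times G$ act on $R:=C_c^\infty(G,k)$ by $((g,h)f)(x)=f(g^{-1}xh)$, and
choose an injective resolution $R\to R^\bullet$ in $\Mod(G\times G)$. Under
$1\times I$ the space $R$ is a direct sum of copies of $C^\infty(I,k)$. So it is
acyclic, with invariants $\X$. Each $R^n$ is injective for the open subgroup
$I\times I$, hence also acyclic for $1\times I$. Moreover the functor
$(-)^{1\times I}:\Mod(G\times G)\to\Mod(G)$ preserves injectives, because it has
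the exact left adjoint $-\otimes_k\X$. Therefore $(R^\bullet)^{1\times I}$ is an
injective resolution of $\X$, and
\[
  E^*=H^*(I\times I,R) \ .
\]
The Hecke algebra $H\otimes_kH$ of $I\times I$ acts on the right hand side, with
$\tau\otimes1$ giving the left action of $\tau$. The operator $1\otimes\tau_g$
is a $G$-endomorphism of the resolution $(R^\bullet)^{1\times I}$. On $\X$ it
sends $\chara_I$ to $\sum_{h\in IgI/I}\chara_{Ih^{-1}}=\chara_{Ig^{-1}I}$. Thus
$1\otimes\zeta$ gives the right action of $\anti(\zeta)=\zeta$. Finally, the
maps $(g,h)\mapsto(h,g)$ and $f(x)\mapsto f(x^{-1})$ form an automorphism of the
triple $(G\times G,I\times I,R)$. The automorphism of $H^*(I\times I,R)$ which
they induce interchanges $\zeta\otimes1$ and $1\otimes\zeta$.
\end{proof}

\section{On the principal series and the trivial representation}\label{sec:ps}

In this section $k$ is algebraically closed. When $\dim_kV^I<\infty$ we put
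\[
  \sigma(V):=\{\text{eigenvalues of $\zeta$ on the finite dimensional space }
  H^*(I,V)\} \ .
\]

We fix $\lambda\in k^\times$. The group $G$ acts on the set
$Y:=\Qp^2\setminus\{0\}$ of nonzero column vectors, hence on functions by
$(gf)(y)=f(g^{-1}y)$. We consider the representations
\begin{align*}
  S_\lambda&:=\{f:Y\to k\ \text{locally constant}:\ f(py)=\lambda f(y)\} \ ,\\
  \Pi_\lambda&:=\{f\in S_\lambda:\ f(uy)=f(y)\ \text{for all }u\in1+p\Zp\} \ .
\end{align*}
(The second one is a sum of $p-1$ principal series.) Restriction to the compact
set $Y_0:=\Zp^2\setminus p\Zp^2$ identifies them, as representations of $K$,
with $C^\infty(Y_0,k)$ and $C^\infty(Y_0/(1+p\Zp),k)$. In particular they are
smooth.

\subsection{Invariants}

The orbits of $I$ in $Y$ are the sets
\[
  A_a:=a(1+p\Zp)\times ap\Zp\quad\text{and}\quad B_a:=a\Zp\times a(1+p\Zp)
  \qquad\text{for } a\in\Qp^\times/(1+p\Zp) \ .
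\]
Hence $S_\lambda^I=\Pi_\lambda^I$ has dimension $2(p-1)$, with basis
\[
  \varphi_a:=\sum_{n\in\mathbb Z}\lambda^n\chara_{A_{p^na}} \ ,\qquad
  \psi_a:=\sum_{n\in\mathbb Z}\lambda^n\chara_{B_{p^na}}
  \qquad\text{for } a\in\Zp^\times/(1+p\Zp) \ .
\]
The group $\Omega$ permutes the $\varphi_a$, and also the $\psi_a$, simply
transitively. The matrices $\sm{1}{b}{0}{1}s_0$, resp.\ $\sm{1}{0}{pb}{1}s_1$,
for $0\leq b<p$ represent $Is_0I/I$, resp.\ $Is_1I/I$, and
\begin{align*}
  \sm{1}{b}{0}{1}s_0A_a&=(-ab+ap\Zp)\times(-a)(1+p\Zp) \ ,\\
  \sm{1}{0}{pb}{1}s_1B_a&=(-a/p)(1+p\Zp)\times(-ab+ap\Zp) \ .
\end{align*}
As $b$ varies these sets partition $B_{-a}$, resp.\ $A_{-a/p}$. We obtain
\begin{equation}\label{f:tau}
  \tau_0\varphi_a=\psi_{-a}\qquad\text{and}\qquad
  \tau_1\psi_a=\lambda\varphi_{-a} \ .
\end{equation}

\begin{lemma}\phantomsection\label{lemma:cover}
\begin{itemize}
\item[i.] The element $\zeta$ acts by $\lambda$ on $S_\lambda^I=\Pi_\lambda^I$.
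\item[ii.] $\Pi_\lambda$ lies in $\Mod^I(G)$.
\item[iii.] Let $V$ be irreducible with $(\zeta-\lambda)V^I=0$. Then $V$ is a
quotient of $\Pi_\lambda$, or else $V$ is trivial and $\lambda=1$.
\end{itemize}
\end{lemma}
\begin{proof}
i. By \eqref{f:tau} and \eqref{f:relations} we have
$(\tau_1+e)\varphi_a=0=(\tau_0+e)\psi_a$. So \eqref{f:zeta} gives
$\zeta\varphi_a=\tau_1\tau_0\varphi_a=\lambda\varphi_a$ and
$\zeta\psi_a=\tau_0\tau_1\psi_a=\lambda\psi_a$.

ii. For $n\geq0$ the restriction of $\lambda^{-n}\theta^{-n}\varphi_1$ to $Y_0$
is the characteristic function of $(1+p\Zp)\times p^{2n+1}\Zp$. In
$Y_0/(1+p\Zp)$ this set is one orbit of the principal congruence subgroup of
level $p^{2n+1}$, and $K$ permutes these orbits transitively. Hence $\varphi_1$
generates $\Pi_\lambda$.

iii. Let $\{i,j\}=\{0,1\}$, and let $v$ be the class of $1$ in
$L_i:=H/(H(\tau_i+e)+H(\zeta-\lambda))$. We have $\tau_iv=-ev$,
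$\tau_i\tau_jv=\lambda v$, and $\tau_j\tau_jv=-e\tau_jv$. So
$L_i=k[\Omega]v+k[\Omega]\tau_jv$ has dimension at most $2(p-1)$. Sending $v$ to
$\psi_1$ if $i=0$ and to $\varphi_1$ if $i=1$ defines a homomorphism
$L_i\to\Pi_\lambda^I$. It is surjective by \eqref{f:tau}, hence bijective.

Suppose that $\tau_iV^I\neq0$ for some $i$. This subspace is killed by
$\tau_i+e$, so the simple module $V^I$ is a quotient of $L_i\cong\Pi_\lambda^I$.
By ii.\ and Fact \ref{fact:equiv}, $V$ is then a quotient of $\Pi_\lambda$.
Otherwise $\tau_0=\tau_1=0$ on $V^I$. Then $\zeta$ acts as the idempotent $e$,
which forces $e=\lambda=1$ and so $\tau_\omega=\tau_\omega e=1$. Thus
$V^I\cong k^I$, and $V$ is the trivial representation $k$.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{prop:duality}
Let $(V,V',d)$ be either $(k,k,3)$ or $(S_\lambda,S_{\lambda^{-1}},1)$. Then
$H^i(I,V)=0$ for $i>d$, and for $0\leq i\leq d$ there is a perfect pairing
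\[
  \langle\ ,\ \rangle:H^i(I,V)\times H^{d-i}(I,V')\longrightarrow k
  \qquad\text{such that}\quad
  \langle\zeta a,b\rangle=\langle a,\zeta b\rangle \ .
\]
\end{proposition}
\begin{proof}
Put $D:=G$ in the first case and $D:=\theta^{\mathbb Z}N$ in the second. The
compact space $Z:=G/D$ is a point, resp.\ $Y/p^{\mathbb Z}$. Multiplication of
functions is a $G$-map $V\otimes_kV'\to F:=C^\infty(Z,k)$. We write $U_z$ for
the stabilizer of $z\in Z$ in a subgroup $U\subseteq G$.

\textit{Step 1:} The open pro-$p$ subgroups $C\subset D$ are Poincar\'e groups
of dimension $d$. We claim that there are isomorphisms $\eta:H^d(C,k)\to k$
which are compatible with corestriction and with conjugation by $D$.

For $D=G$ the corestrictions identify all the $H^3(C,k)$ with a single line,
their projective limit. The group $G$ acts on this line by conjugation, and it
does so trivially because it is its own commutator subgroup.

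For $D=\theta^{\mathbb Z}N$ the groups $C$ are the $p^n\Zp\subset\Qp=N$. We put
$\eta(c):=c(p^n)$ for a homomorphism $c\in H^1(p^n\Zp,k)$. For $m\geq n$ the
corestriction is dual to the transfer $p^n\Zp\to p^m\Zp$, which is
multiplication by $p^{m-n}$. Conjugation by $N$ is trivial, and conjugation by
$\theta$ is multiplication by $p^2$. All these maps respect the chosen
generators, which proves the claim.

By conjugation we obtain, for every $z\in Z$, well defined isomorphisms
$\eta_z:H^d(C,k)\to k$ for the open pro-$p$ subgroups $C\subset G_z$. They are
compatible with corestriction, and $\eta_{gz}\circ g_*=\eta_z$ for all $g\in G$.

\textit{Step 2:} Let $U\subset G$ be an open pro-$p$ subgroup. For
$c\in H^*(U,F)$ let $c(z)\in H^*(U_z,k)$ be obtained by restricting to $U_z$ and
evaluating at $z$. We have $(g_*c)(gz)=g_*(c(z))$. Hence the finite sum
\[
  t_U(c):=\sum_{z\in U\backslash Z}\eta_z(c(z))\qquad\text{for }c\in H^d(U,F)
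\]
does not depend on the representatives, and $t_{gUg^{-1}}\circ g_*=t_U$. If
$U'\subseteq U$ is open and $c\in H^d(U',F)$, the double coset formula
(\cite{NSW} I.5) gives
\[
  \eta_z\big((\cores c)(z)\big)
  =\sum_{u\in U_z\backslash U/U'}\eta_z\big((u_*c)(z)\big)
  =\sum_{u\in U_z\backslash U/U'}\eta_{u^{-1}z}\big(c(u^{-1}z)\big) \ .
\]
The points $u^{-1}z$ represent the $U'$-orbits in $Uz$. Therefore
$t_U\circ\cores=t_{U'}$.

\textit{Step 3:} We define $\langle a,b\rangle:=t_I(a\cup b)$. By
\eqref{f:hecke}, the projection formula, and Step 2,
\[
  \langle\tau_ga,b\rangle=t_{I_g}(g_*\res a\cup\res b)
  =t_{I_{g^{-1}}}(\res a\cup g^{-1}_*\res b)
  =\langle a,\tau_{g^{-1}}b\rangle \ .
\]
So $\zeta=\anti(\zeta)$ is self-adjoint. As representations of $I$, both $V$ and
$V'$ identify with $F$, compatibly with multiplication (in the second case by
restriction to $Y_0\cong Z$). By Shapiro's lemma the map $c\mapsto(c(z))_z$ is
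an isomorphism $H^*(I,F)\cong\bigoplus_{z\in I\backslash Z}H^*(I_z,k)$, and it
respects cup products. This proves the vanishing for $i>d$. It also exhibits our
pairing as the direct sum of the Poincar\'e pairings of the groups $I_z$, which
are perfect.
\end{proof}

\begin{corollary}\label{coro:ps}
We have $\sigma(\Pi_\lambda)\subseteq\{\lambda,\lambda^{-1}\}$ and
$\sigma(k)=\{1\}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:cover}.i and Prop.\ \ref{prop:duality}, the element $\zeta$
acts by $\lambda$ on $H^0(I,S_\lambda)$ and by $\lambda^{-1}$ on
$H^1(I,S_\lambda)$, and there is no higher cohomology. Put
$(\delta f)(y):=f((1+p)y)-f(y)$. The sequence
\[
  0\longrightarrow\Pi_\lambda\longrightarrow S_\lambda
  \xrightarrow{\ \delta\ }S_\lambda\longrightarrow0
\]
in $\Mod(G)$ is exact. Indeed, $Y_0$ is the product of $1+p\Zp\cong\Zp$ with the
set of vectors whose first unit coordinate is a root of unity, and the
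difference operator is surjective on $C^\infty(\Zp,k)$ because it sends the
basis element $\binom{x}{n+1}$ to $\binom{x}{n}$. The long exact sequence now
gives the first assertion.

The group $I$ is generated by its upper and lower unipotent subgroups: use the
Iwahori factorization, and note that the diagonal factor of
$\sm{1}{1}{0}{1}\sm{1}{0}{c}{1}$ is ${\rm diag}(1+c,(1+c)^{-1})$ for
$c\in p\Zp$. These two subgroups are stabilizers $I_z$ of points
$z\in Y/p^{\mathbb Z}$. So the inclusion of the constants $k\subset S_1$ induces
an injection
\[
  H^i(I,k)\longrightarrow H^i(I,S_1)\cong\bigoplus_zH^i(I_z,k)
  \qquad\text{for } i=0,1 \ .
\]
Hence $\zeta=1$ on $H^0(I,k)$ and $H^1(I,k)$. By Prop.\ \ref{prop:duality} the
same holds on $H^3(I,k)$ and $H^2(I,k)$.
\end{proof}

\section{On the action of $\zeta$ on $H^*(I,V)$ when $V$ has finite length}
\label{sec:main}

Up to and including Prop.\ \ref{prop:sigma} the field $k$ remains algebraically
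closed. If $V$ is irreducible, then $\zeta$ acts on $V^I$ by a scalar (Lemma
\ref{lemma:length}.i). For $\lambda\in k$ let $\mathcal C_\lambda$ be the class
of finite length representations all of whose constituents have the scalar
$\lambda$. It is closed under subquotients. By Lemma \ref{lemma:length}.ii it
contains
\[
  \X_\lambda:=\X/\X(\zeta-\lambda)=\X\otimes_HH/(\zeta-\lambda)H \ ,
\]
and for $\lambda\neq0$ it contains $\Pi_\lambda$ (Lemma \ref{lemma:cover}). The
trivial representation lies in $\mathcal C_1$. Every irreducible $V$ in
$\mathcal C_\lambda$ is a quotient of $\X_\lambda$, because
$\Hom_G(\X_\lambda,V)=V^I\neq0$.

\begin{proposition}\label{prop:symmetry}
For all $\lambda,\mu\in k$ we have $\mu\in\sigma(\X_\lambda)$ if and only if
$\lambda\in\sigma(\X_\mu)$.
\end{proposition}
\begin{proof}
Consider the commuting endomorphisms $l(c):=(\zeta-\mu)\cdot c$ and
$r(c):=c\cdot(\zeta-\lambda)$ of $E^*$. The element $\zeta-\lambda$ acts
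injectively on $\X^I=H$, hence on $\X$. The cohomology sequence of
$0\to\X\to\X\to\X_\lambda\to0$ therefore gives an exact sequence of left
$H$-modules
\[
  0\longrightarrow\coker(r)\longrightarrow H^*(I,\X_\lambda)
  \longrightarrow\ker(r)\longrightarrow0 \ ,
\]
whose terms are finite dimensional by Lemma \ref{lemma:finite}. So
$\mu\notin\sigma(\X_\lambda)$ if and only if $l$ is bijective on both $\ker(r)$
and $\coker(r)$. This says that $l$ is a quasi-isomorphism of the complex
$E^*\xrightarrow{r}E^*$, or equivalently that its cone
\[
  0\longrightarrow E^*\xrightarrow{c\mapsto(lc,\,rc)}E^*\oplus E^*
  \xrightarrow{(a,b)\mapsto ra-lb}E^*\longrightarrow0
\]
is exact. The last condition is symmetric in $l$ and $r$. By Lemma
\ref{lemma:swap} it is therefore symmetric in $\lambda$ and $\mu$.
\end{proof}

\begin{lemma}\label{lemma:descent}
Let $\lambda,\mu\in k$. Suppose that every irreducible representation in
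$\mathcal C_\lambda$ is a quotient of some $W$ in $\mathcal C_\lambda$ with
$\mu\notin\sigma(W)$. Then $\mu\notin\sigma(V)$ for all $V$ in
$\mathcal C_\lambda$.
\end{lemma}
\begin{proof}
Let $H^i_\mu(V)$ be the generalized $\mu$-eigenspace of $\zeta$ in $H^i(I,V)$.
We show by descending induction that $H^i_\mu$ vanishes on $\mathcal C_\lambda$.
This is clear for $i>3$. Assume it for $i+1$. If $V$ is irreducible, write
$V=W/W'$ with $W$ as in the hypothesis. In the exact sequence
$H^i_\mu(W)\to H^i_\mu(V)\to H^{i+1}_\mu(W')$ the outer terms are zero, so
$H^i_\mu(V)=0$. For general $V$ the same follows by induction on the length.
\end{proof}

\begin{proposition}\label{prop:sigma}
For $V$ in $\mathcal C_\lambda$ we have
$\sigma(V)\subseteq\{\lambda,\lambda^{-1}\}$ if $\lambda\neq0$, and
$\sigma(V)\subseteq\{0\}$ if $\lambda=0$.
\end{proposition}
\begin{proof}
First let $\lambda\neq0$ and $\mu\notin\{\lambda,\lambda^{-1}\}$. By Lemma
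\ref{lemma:cover}.iii and Cor.\ \ref{coro:ps}, we may apply Lemma
\ref{lemma:descent} with $W=\Pi_\lambda$ or, for the trivial representation,
with $W=k$.

Now let $\lambda=0$ and $\mu\neq0$. Since $\X_\mu$ lies in $\mathcal C_\mu$, the
first case shows that $0\notin\sigma(\X_\mu)$. Hence $\mu\notin\sigma(\X_0)$ by
Prop.\ \ref{prop:symmetry}, and we may apply Lemma \ref{lemma:descent} with
$W=\X_0$.
\end{proof}

We return to an arbitrary field $k$ of characteristic $p$, with algebraic
closure $\bar k$.

\begin{theorem}\label{thm:main}
Let $G={\rm SL}_2(\Qp)$ with $p\geq5$, and suppose that $V$ in $\Mod(G)$ has
finite length.
\begin{itemize}
\item[i.] $H^*(I,V)$ has finite dimension over $k$.
\item[ii.] Let $0\neq Q\in k[X]$ and put $P(X):=Q(X)Q(\frac1X)X^{\deg(Q)}$. If
$V$ belongs to $\Mod^I(G)$ and $Q(\zeta)V^I=0$, then $H^*(I,V)$ is
$P(\zeta)$-torsion.
\end{itemize}
\end{theorem}
\begin{proof}
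i. This is Lemma \ref{lemma:finite}.

ii. The representation $\bar V:=\bar k\otimes_kV$ is generated by
$\bar V^I=\bar k\otimes_kV^I$, which has finite dimension over $\bar k$. By
Lemma \ref{lemma:length}.ii it has finite length, and each of its constituents
lies in $\mathcal C_\lambda$ for some root $\lambda$ of $Q$. By Prop.\
\ref{prop:sigma} and the long exact sequence, every eigenvalue of $\zeta$ on
$H^*(I,\bar V)=\bar k\otimes_kH^*(I,V)$ is a root of $Q$ or the inverse of a
nonzero root of $Q$. In either case it is a root of $P$. So $P(\zeta)$ is
nilpotent on $H^*(I,V)$.
\end{proof}

\begin{remark}
Assertion ii.\ remains true without the hypothesis of finite length. Indeed,
$H/Q(\zeta)H$ is finite dimensional, so $V^I$ is the filtered union of its
finite dimensional submodules $M$. Then $H^*(I,V)$ is the inductive limit of the
$H^*(I,\X\otimes_HM)$, to which the theorem applies.
\end{remark}

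An irreducible representation $V$ is called supersingular if the constituents of
$\bar k\otimes_kV$ are. Over $\bar k$, an irreducible admissible representation
is supersingular exactly when its $I$-invariants are $\zeta$-torsion (\cite{OV}
Thm.\ 5.3). By Lemma \ref{lemma:length} the same criterion holds over $k$. We
thus recover \cite{OS3} Cor.\ 8.12.

\begin{corollary}
For irreducible $V$ in $\Mod(G)$, the supersingularity of $V$ is equivalent to
that of the $H$-module $H^*(I,V)$.
\end{corollary}
\begin{proof}
If $H^*(I,V)$ is $\zeta$-torsion, then so is $V^I$. Conversely, if the simple
module $V^I$ is $\zeta$-torsion, then $\zeta V^I=0$, and Thm.\
\ref{thm:main}.ii applies with $Q=P=X$.
\end{proof}

\addcontentsline{toc}{section}{References}

\begin{thebibliography}{Koz2}

\bibitem[Em]{Em}
Emerton M.: \emph{Ordinary parts of admissible representations of $p$-adic
reductive groups II. Derived functors}. Ast\'erisque 331, 403--459 (2010)

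\bibitem[Koz1]{Koz1}
Koziol K.: \emph{Pro-$p$-Iwahori invariants for ${\rm SL}_2$ and $L$-packets of
Hecke modules}. Int.\ Math.\ Res.\ Not., no.\ 4, 1090--1125 (2016)

\bibitem[Koz2]{Koz2}
Koziol K.: \emph{Functorial properties of pro-$p$-Iwahori cohomology}.
J.\ London Math.\ Soc.\ 104 (2021); arXiv:2008.01757

\bibitem[Laz]{Laz}
Lazard M.: \emph{Groupes analytiques $p$-adiques}. Publ.\ Math.\ IHES 26,
389--603 (1965)

\bibitem[NSW]{NSW}
Neukirch J., Schmidt A., Wingberg K.: \emph{Cohomology of Number Fields}.
Springer 2000

\bibitem[Oll]{Oll}
Ollivier R.: \emph{Le foncteur des invariants sous l'action du pro-$p$-Iwahori
de ${\rm GL}_2(F)$}. J.\ reine angew.\ Math.\ 635, 149--185 (2009)

\bibitem[OS1]{OS1}
Ollivier R., Schneider P.: \emph{A canonical torsion theory for pro-$p$
Iwahori-Hecke modules}. Advances in Math.\ 327, 52--127 (2018)

\bibitem[OS2]{OS2}
Ollivier R., Schneider P.: \emph{The modular pro-$p$ Iwahori-Hecke
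$\Ext$-algebra}. Proc.\ Symp.\ Pure Math.\ 101, 255--308 (2019)

\bibitem[OS3]{OS3}
Ollivier R., Schneider P.: \emph{On the pro-$p$ Iwahori Hecke Ext-algebra of
${\rm SL}_2(\mathbb Q_p)$}. arXiv:2104.13422 (numbering as in the version of
April 2021)

\bibitem[OV]{OV}
Ollivier R., Vign\'eras M.-F.: \emph{Parabolic induction in characteristic
$p$}. Selecta Math.\ 24, 3973--4039 (2018)

\bibitem[Pas]{Pas}
Pa\v{s}k\={u}nas V.: \emph{Extensions for supersingular representations of
${\rm GL}_2(\mathbb Q_p)$}. Ast\'erisque 331, 317--353 (2010)

\bibitem[Sch]{Sch}
Schneider P.: \emph{$p$-Adic Lie Groups}. Springer 2011

\bibitem[SS]{SS}
Schneider P., Sorensen C.: \emph{Duals in natural characteristic}.
arXiv:2202.01800

\bibitem[Ser]{Ser}
Serre J-P.: \emph{Cohomologie Galoisienne}. Springer Lect.\ Notes Math.\ 5

\end{thebibliography}

\end{document}
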